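# A short proof that two-sided Seeley extensions are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu and Yao proved that one infinite sum of reflections extends functions from a half-space boundedly in all Sobolev, Hölder, Besov and Triebel–Lizorkin spaces and their Morrey versions. We give a short proof of the full theorem. The coefficients are given in closed form, and all the Besov, Triebel–Lizorkin and Morrey bounds follow together from one pointwise estimate. Beyond basic real analysis and distribution theory, the only result quoted is the Hardy–Littlewood–Fefferman–Stein maximal theorem. We also find the sharp summability condition on the coefficients, which answers a question of Lu and Yao.

## 1. Introduction

Let $H=\{(x',x_n)\in\mathbb R^n:x_n>0\}$. Given real numbers $a_j$ and $b_j>0$, put
$$
Ef(x)=f(x)\quad(x_n>0),\qquad Ef(x)=\sum_{j\in\mathbb Z}a_jf(x',-b_jx_n)\quad(x_n<0).\tag{1}
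$$

### Previous results

Finite sums of this form go back to Lichtenstein and Hestenes [He]. Triebel [Tr] and Franke [Fr] showed that they are bounded on Besov and Triebel–Lizorkin spaces in a range of parameters that depends on the number of terms. Seeley [Se] used an infinite sum to treat all $C^k$ at once. Hamilton [Ha] used an integral of reflections, with moment conditions of positive and negative order, to reach negative smoothness; see also Amann [Am]. Rychkov [Ry] constructed an operator of a different form that is bounded on all Besov and Triebel–Lizorkin spaces, even for Lipschitz domains. Its Morrey bounds are treated in [GHS, Ya].

The best result for (1) is Theorem 1 of Lu and Yao [LY], and I know of no proof other than theirs. We prove it under the hypotheses
$$
\sum_j a_j(-b_j)^m=1,\ \text{ with absolute convergence, for every }m\in\mathbb Z,\tag{2}
$$
$$
\sum_j|a_j|^r<\infty\ \text{ for every }r>0.\tag{3}
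$$
In place of (3), Lu and Yao assume that for each $m$ there is $\delta_m>0$ with $\sum_j2^{\delta_m|j|}|a_j|b_j^m<\infty$. The case $m=0$ of their assumption implies (3), so the following statement contains their theorem.

**Theorem.** (i) *For a suitable constant $c>0$, the numbers*
$$
a_j=c\,\frac{(-1)^j\,2^{-j^2}}{2^j+2^{-j}},\qquad b_j=4^j\tag{4}
$$
*satisfy (2), and $\sum_j2^{\delta|j|}|a_j|b_j^m<\infty$ for all $\delta>0$ and $m\in\mathbb Z$.*

*For any coefficients satisfying (2) and (3), formula (1) defines an extension operator with the following properties.*

(ii) *$E:X(H)\to X(\mathbb R^n)$ is bounded for $X=W^{k,p}$ and $X=C^{k,\sigma}$, where $k\in\mathbb Z$, $0<p\le\infty$, $0<\sigma<1$, and for $X=C^k$, $k\ge0$.*

(iii) *$E:\mathscr S'(H)\to\mathscr S'(\mathbb R^n)$ is continuous. It is bounded for $X=\mathscr B^s_{pq}$ and $X=\mathscr F^s_{pq}$, where $s\in\mathbb R$ and $0<p,q\le\infty$.*

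(iv) *It is bounded for $X=\mathscr B^{s\tau}_{pq},\ \mathscr F^{s\tau}_{pq},\ \mathscr N^{s\tau}_{pq}$, where $s\in\mathbb R$, $0<p,q\le\infty$ and $0\le\tau\le1/p$, with $p<\infty$ for $\mathscr F$.*

### What is new

1. **The coefficients.** In [LY] they come from a Weierstrass product, an interpolation series and a contraction argument. Formula (4) is verified by one symmetry (Section 2).

2. **One estimate for (iii) and (iv).** The proof of (iii) in [LY] passes through several ranges of parameters. It uses the multiplier theorem for $\mathbf 1_H$, the Fubini property of $\mathscr F^s_{pq}$, dilation and lifting theorems, and two interpolation methods. Part (iv) then needs a localization theorem, a second family of extension operators and a further interpolation theorem. We use none of these. We estimate $E$ pointwise on each Littlewood–Paley piece (Lemma 2) and sum.

3. **The sharp hypothesis.** Lu and Yao ask whether (2) alone suffices [LY, Remark 2]. It does not. When the $b_j$ are distinct, (3) is exactly what must be added (Section 7).

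The commutation rule and the definition by duality in Section 3, and their use in Section 4, are standard and also appear in [LY]. Combining almost orthogonality with Peetre's maximal function is a classical method [Pe, Ry]. We prove everything we need from it, so Sections 2–6 are the whole proof.

### The spaces

We use the definitions of [LY], up to equivalent norms. Let $U$ be $H$ or $\mathbb R^n$.

The space $C^0(U)$ consists of the bounded uniformly continuous functions, which extend to $\overline U$. The space $C^{0,\sigma}(U)$ consists of the bounded $\sigma$-Hölder functions. Let $k\ge0$, and let $Y$ be $L^p$ with $p\ge1$, $C^0$ or $C^{0,\sigma}$. The corresponding spaces $W^{k,p},C^k,C^{k,\sigma}$, and $W^{-k,p},C^{-k,\sigma}$, are defined by the norms
$$
\sum_{|\alpha|\le k}\|\partial^\alpha f\|_Y\qquad\text{and}\qquad\inf\Big\{\sum_{|\alpha|\le k}\|g_\alpha\|_Y:\ f=\sum_{|\alpha|\le k}\partial^\alpha g_\alpha\Big\},\tag{5}
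$$
respectively. For $p<1$, $W^{\pm k,p}(U)$ is the abstract completion of $C_c^\infty(\overline U)$ under (5), with $Y=L^p$ and $g_\alpha\in C_c^\infty(\overline U)$.

Write $\mathscr S=\mathscr S(\mathbb R^n)$, $\hat\phi(\xi)=\int\phi(x)e^{-2\pi ix\cdot\xi}dx$ and $\phi_{(k)}(x)=2^{kn}\phi(2^kx)$. Fix $\lambda_0\in\mathscr S$ with $\hat\lambda_0=1$ on $\{|\xi|<1\}$ and $\operatorname{supp}\hat\lambda_0\subset\{|\xi|<2\}$. Put $\lambda=\lambda_0-(\lambda_0)_{(-1)}$ and $\lambda_k=\lambda_{(k)}$ for $k\ge1$. Every $f\in\mathscr S'(\mathbb R^n)$ is the sum in $\mathscr S'$ of the functions
$$
f_k=\lambda_k*f,\qquad k\ge0,
$$
which are smooth and of polynomial growth.

Let $g=(g_k)_{k\ge0}$ be a sequence of measurable functions. Terms with negative index are taken to be zero. With $B_{z,J}=B(z,2^{-J})$, and suprema over $z\in\mathbb R^n$ and $J\in\mathbb Z$, set
$$
\begin{aligned}
\|g\|_{\mathscr B}&=\sup_{z,J}2^{nJ\tau}\big\|(2^{ks}g_k)_{k\ge J}\big\|_{\ell^q(L^p(B_{z,J}))},\\
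\|g\|_{\mathscr F}&=\sup_{z,J}2^{nJ\tau}\big\|(2^{ks}g_k)_{k\ge J}\big\|_{L^p(B_{z,J};\ell^q)},\\
\|g\|_{\mathscr N}&=\Big\|\Big(\sup_{z,J}2^{nJ\tau}\|2^{ks}g_k\|_{L^p(B_{z,J})}\Big)_{k}\Big\|_{\ell^q}.
\end{aligned}\tag{6}
$$
For $\mathscr A\in\{\mathscr B,\mathscr F,\mathscr N\}$, the quasi-norm of $f$ in $\mathscr A^{s\tau}_{pq}(\mathbb R^n)$ is $\|(f_k)\|_{\mathscr A}$. The spaces $\mathscr A^{s\tau}_{pq}(H)$ and $\mathscr S'(H)$ consist of restrictions to $H$, with the quotient quasi-norm and topology.

The spaces in (iii) are special cases of those in (iv). They correspond to $\tau=0$, except that $\mathscr F^s_{\infty q}=\mathscr F^{s,1/q}_{qq}$ for $q<\infty$ and $\mathscr F^s_{\infty\infty}=\mathscr B^s_{\infty\infty}$.

## 2. The coefficients: proof of (i)

For $m\in\mathbb Z$ let
$$
S_m=\sum_{j\in\mathbb Z}\frac{(-1)^j2^{-j^2}}{2^j+2^{-j}}\,4^{jm}.
$$
The factor $2^{-j^2}$ gives all the convergence asserted in (i). Since $1+4^j=2^j(2^j+2^{-j})$,
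$$
S_m+S_{m+1}=\sum_{j\in\mathbb Z}(-1)^j\,2^{\,j(2m+1-j)}=0,\tag{7}
$$
because the terms with indices $j$ and $2m+1-j$ cancel. Hence $S_m=(-1)^mS_0$.

The terms of $S_0$ are even in $j$, alternate in sign and decrease in modulus as $|j|$ grows. So $S_0\ge\frac12-2\cdot\frac15>0$, and (2) holds with $c=1/S_0$. ∎

Identity (7) is the classical vanishing of Jacobi's theta function. Dividing a null solution of the moment problem by $1+b_j$, as done here, is a discrete counterpart of the construction of Hamilton's kernel [Ha].

## 3. The operator on functions and distributions

In Sections 3–6 we assume (2) and (3). Put $\beta_j=1+b_j+b_j^{-1}$. By (2), the sequence $|a_j|\beta_j^{2A}$ is bounded for each $A$, so $|a_j|\beta_j^A\le C_A|a_j|^{1/2}$. Thus (3) gives
$$
\sum_j\big(|a_j|\beta_j^A\big)^r<\infty\qquad(A\ge0,\ r>0).\tag{8}
$$

Define the folding maps $\rho_j:\mathbb R^n\to\overline H$ by $\rho_j(x)=(x',\max\{x_n,-b_jx_n\})$. For $0<p\le\infty$ they satisfy
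$$
|\rho_jx-\rho_jy|\le\beta_j|x-y|,\qquad\beta_j^{-1}|x|\le|\rho_jx|\le\beta_j|x|,\qquad\|h\circ\rho_j\|_{L^p(\mathbb R^n)}\le\beta_j^{1/p}\|h\|_{L^p(H)}.\tag{9}
$$
For $m\in\mathbb Z$ put
$$
E_mf=\sum_ja_j(-b_j)^m\,f\circ\rho_j.\tag{10}
$$
By (2), $E_mf=f$ on $H$, and $E_0=E$. If $f$ is defined on all of $\mathbb R^n$, then $E_mf$ means $E_m(f|_H)$.

**Lemma 1.** *There are continuous extension operators $E_m:\mathscr S'(H)\to\mathscr S'(\mathbb R^n)$ that agree with (10) whenever $(1+|x|)^{-A}f\in L^1(H)$ for some $A\ge0$. They satisfy*
$$
\partial^\alpha E_m=E_{m+\alpha_n}\partial^\alpha.\tag{11}
$$

*Proof.* For $\phi\in\mathscr S$ let
$$
V_m\phi(x)=\phi(x)-\sum_ja_j(-b_j)^{m-1}\phi(x',-x_n/b_j).
$$
By (8), the series converges in $\mathscr S$ and $V_m$ is continuous on $\mathscr S$. We have $\partial^\alpha V_m\phi=V_{m-\alpha_n}\partial^\alpha\phi$, and this vanishes on $\{x_n=0\}$ by (2). Hence $T_m\phi=\mathbf 1_HV_m\phi$ also defines a continuous operator on $\mathscr S$, and $T_m\partial^\alpha=\partial^\alpha T_{m+\alpha_n}$.

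For $f\in\mathscr S'(H)$, take any extension $\tilde f\in\mathscr S'(\mathbb R^n)$ and set
$$
\langle E_mf,\phi\rangle=\langle\tilde f,T_m\phi\rangle.
$$
Translating upwards and cutting off shows that $T_m\phi$ is a limit in $\mathscr S$ of functions in $C_c^\infty(H)$. So the choice of $\tilde f$ does not matter. Continuity, in the weak-\* or the strong topologies, and (11) follow by transposition. Since $T_m\phi=\phi$ for $\phi\in C_c^\infty(H)$, the distribution $E_mf$ extends $f$.

If $(1+|x|)^{-A}f\in L^1(H)$, then (8) and (9) show that (10) converges absolutely in $L^1(\mathbb R^n,(1+|x|)^{-A}dx)$. A termwise change of variables shows that its integral against $\phi$ is $\int_Hf\,V_m\phi$. This is the definition above, with $\tilde f$ the extension of $f$ by zero. ∎

## 4. Sobolev and Hölder spaces: proof of (ii)

Let $Y$ be $L^p$ with $0<p\le\infty$, $C^0$ or $C^{0,\sigma}$. By (9), the map $f\mapsto f\circ\rho_j$ from $Y(H)$ to $Y(\mathbb R^n)$ has norm at most a fixed power of $\beta_j$. Since $\|\cdot\|_Y^r$ is subadditive for small $r>0$, (8) shows that (10) converges in $Y(\mathbb R^n)$. So every $E_m:Y(H)\to Y(\mathbb R^n)$ is bounded. By (11),
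$$
\partial^\alpha Ef=E_{\alpha_n}\partial^\alpha f,\qquad E\sum_\alpha\partial^\alpha g_\alpha=\sum_\alpha\partial^\alpha E_{-\alpha_n}g_\alpha.\tag{12}
$$
These identities bound $E$ in the two norms (5).

For $p<1$ we must also pass to the completions. By (8), (9) and (11), each $E_m$ maps $C_c^\infty(\overline H)$ into $\mathscr S$. The canonical map $C_c^\infty(\mathbb R^n)\to W^{\pm k,p}(\mathbb R^n)$ is continuous for the topology of $\mathscr S$, so it extends to $\mathscr S$. By density, the upper bounds given by (5) remain valid for $f,g_\alpha\in\mathscr S$. Thus (12) bounds $E$ on $C_c^\infty(\overline H)$, and $E$ extends to the completion. ∎

## 5. The pointwise estimate

Fix $N>0$ and write $\langle x\rangle_k=1+2^k|x|$, so that $\langle x+y\rangle_k\le\langle x\rangle_k\langle y\rangle_k$. For a continuous function $g$ of polynomial growth, Peetre's maximal function is
$$
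P_kg(x)=\sup_y\,\langle x-y\rangle_k^{-N}|g(y)|\in[0,\infty].
$$
The definition and (9) give at once
$$
|g|\le P_lg\le2^{N|k-l|}P_kg,\qquad P_k(\phi_{(k)}*g)\le C_\phi P_kg,\qquad P_k(g\circ\rho_j)\le\beta_j^N\,(P_kg)\circ\rho_j,\tag{13}
$$
where $\phi\in\mathscr S$ and $C_\phi=\int|\phi(u)|(1+|u|)^Ndu$.

Put $f_k^*=P_kf_k$. Fix $\kappa\in\mathscr S$ with $\hat\kappa=1$ on $\{|\xi|\le4\}$, so that $f_k=\kappa_{(k)}*f_k$.

**Lemma 2.** *For each integer $L\ge1$ there is a constant $C$ such that, for all $f\in\mathscr S'(\mathbb R^n)$ and $k,l\ge0$,*
$$
|\lambda_l*Ef_k|\le C\,2^{-(2L-N)|k-l|}\sum_j|a_j|\,\beta_j^{2L+N}\,f_k^*\circ\rho_j.
$$

*Proof.* We write the factor of higher frequency as $\Delta^L$ of a function, and use (11) to move the derivatives through $E$ onto the other factor.

Choose $\mu\in\mathscr S$ with $\hat\mu(\xi)=(-4\pi^2|\xi|^2)^{-L}$ on $\{\frac12\le|\xi|\le2\}$. This set contains $\operatorname{supp}\hat\lambda$, so
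$$
\lambda_i=2^{-2Li}\Delta^L(\mu_{(i)}*\lambda_i)\qquad(i\ge1).
$$
Expand $\Delta^L=\sum_{|\alpha|=2L}c_\alpha\partial^\alpha$. Write $\lambda_l=\Lambda_{(l)}$, where $\Lambda=\lambda_0$ if $l=0$ and $\Lambda=\lambda$ otherwise. Using the last display with $i=\max(k,l)$ when $k\ne l$, and then (11), we get
$$
\lambda_l*Ef_k=2^{-2L|k-l|}\times
\begin{cases}
\sum_\alpha c_\alpha\,(\mu*\lambda)_{(l)}*E_{\alpha_n}\big[(\partial^\alpha\kappa)_{(k)}*f_k\big],&l>k,\\[3pt]
\Lambda_{(l)}*E_0\big[\kappa_{(k)}*f_k\big],&l=k,\\[3pt]
\sum_\alpha c_\alpha\,(\partial^\alpha\Lambda)_{(l)}*E_{-\alpha_n}\big[\mu_{(k)}*f_k\big],&l<k.
\end{cases}
$$
Each term has the form $\phi_{(l)}*E_mg$ with $g=\psi_{(k)}*f_k$, where $|m|\le2L$ and $\phi,\psi$ belong to a fixed finite subset of $\mathscr S$. By Lemma 1, $E_mg$ is given by (10), and it is continuous and of polynomial growth. Now (13) yields
$$
|\phi_{(l)}*E_mg|\le C_\phi2^{N|k-l|}P_k(E_mg)\le C_\phi2^{N|k-l|}\sum_j|a_j|\beta_j^{2L+N}(P_kg)\circ\rho_j,
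$$
and $P_kg\le C_\psi f_k^*$. ∎

## 6. Summation: proof of (iii) and (iv)

Fix parameters as in (iv), and let $\|\cdot\|$ be any of the three quasi-norms (6). Put
$$
r=\tfrac12\min(1,p,q),\qquad N=\frac{2n+2}{r},\qquad K=|s|+n\tau+\frac1p.
$$
Implicit constants in this section depend only on $n,p,q,s,\tau$ and the fixed Schwartz functions.

On sequences of nonnegative functions, $\|\cdot\|^r$ is monotone and countably subadditive. This follows from $(\sum t_i)^r\le\sum t_i^r$ and Minkowski's inequality in $L^{p/r}$ and $\ell^{q/r}$. We need two more properties of $\|\cdot\|$. Neither involves $E$.

**Lemma 3.** *For all $d,j\in\mathbb Z$, we have $\|(g_{k+d}\circ\rho_j)_{k\ge0}\|\lesssim(2^{|d|}\beta_j)^K\|g\|$.*

*Proof.* Let $D$ be the least integer with $2^D\ge2^{|d|}\beta_j$. Then $\rho_j$ maps $B_{z,J}$ into $B_{\rho_jz,\,J-D}$, and $k\ge J$ implies $k+d\ge J-D$. By (9), each expression indexed by $(z,J)$ in (6) for the new sequence is therefore at most $2^{|ds|}\,2^{nD\tau}\beta_j^{1/p}$ times the corresponding expression indexed by $(\rho_jz,J-D)$ for $g$. ∎

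The second property is Peetre's inequality [Pe]. It is known for all three scales [TX, YY, Ya], and we include the usual argument for completeness. It uses the maximal theorem [FS]:

> The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^u(\mathbb R^n)$ for $1<u\le\infty$. Acting termwise, it is bounded on $L^u(\mathbb R^n;\ell^v)$ for $1<u<\infty$ and $1<v\le\infty$.

**Lemma 4.** *For all $f\in\mathscr S'(\mathbb R^n)$, we have $\|(f_k^*)\|\lesssim\|(f_k)\|$.*

*Proof.* Let $g$ be bounded, with $\operatorname{supp}\hat g\subset\{|\xi|\le3\cdot2^k\}$. From $g=\kappa_{(k)}*g$ we get
$$
P_kg(x)\lesssim2^{kn}\!\int\frac{|g(y)|}{\langle x-y\rangle_k^{N}}\,dy\le\big(P_kg(x)\big)^{1-r}\,2^{kn}\!\int\frac{|g(y)|^r}{\langle x-y\rangle_k^{2n+2}}\,dy,
$$
and $P_kg(x)$ is finite. Take $\eta\in\mathscr S$ with $\eta(0)=1$ and $\hat\eta$ supported in the unit ball. Apply the inequality to $g=\eta(\varepsilon\,\cdot)f_k$, divide, and let $\varepsilon\to0$. Since $|g|\lesssim|f_k|$ and $g\to f_k$ pointwise, this gives
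$$
f_k^*(x)^r\lesssim2^{kn}\int\langle x-y\rangle_k^{-2n-2}|f_k(y)|^r\,dy.\tag{14}
$$

Fix $B=B_{z,J}$ and put $w(y)=\langle y-z\rangle_J^{-(n+1)/r}$. For $x\in B$ and $k\ge J$ we have $\langle y-z\rangle_J\le2\langle x-y\rangle_k$. Hence (14), followed by a splitting into dyadic annuli, gives
$$
f_k^*(x)^r\lesssim2^{kn}\int\langle x-y\rangle_k^{-n-1}|wf_k|^r(y)\,dy\lesssim\mathcal M(|wf_k|^r)(x).
$$
The balls $B^\nu=B+2^{-J}\nu/\sqrt n$, $\nu\in\mathbb Z^n$, cover $\mathbb R^n$, and $w^r\lesssim(1+|\nu|)^{-n-1}$ on $B^\nu$. Let $Z=\ell^q(L^p(\mathbb R^n))$ for $\mathscr B$ and $Z=L^p(\mathbb R^n;\ell^q)$ for $\mathscr F$. The maximal theorem with $u=p/r$ and $v=q/r$ gives
$$
\big\|(2^{ks}\mathbf 1_Bf_k^*)_{k\ge J}\big\|_Z^r\lesssim\big\|(2^{ks}wf_k)_{k\ge J}\big\|_Z^r\lesssim\sum_\nu(1+|\nu|)^{-n-1}\big\|(2^{ks}\mathbf 1_{B^\nu}f_k)_{k\ge J}\big\|_Z^r.
$$
Multiplying by $2^{nJ\tau r}$ and taking the supremum proves the lemma for $\mathscr B$ and $\mathscr F$.

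For $\mathscr N$, the same inequality with a single index $k$ and $Z=L^p$ handles all $J\le k$. The remaining balls reduce to $J=k$. Indeed, $f_k^*\approx f_k^*(z)$ on $B_{z,k}$ by the definition of $P_k$, so for $J\ge k$,
$$
2^{nJ\tau}\|f_k^*\|_{L^p(B_{z,J})}\approx2^{nJ(\tau-1/p)}f_k^*(z).
$$
The right side is largest at $J=k$, because $\tau\le1/p$. ∎

**Proof of (iii) and (iv).** Continuity on $\mathscr S'(H)$ is part of Lemma 1. It implies that $\lambda_l*Ef=\sum_k\lambda_l*Ef_k$ pointwise, for every $f\in\mathscr S'(\mathbb R^n)$. Let $L$ be the least integer with $2L>N+K$. Lemma 2, with $k=l+d$, gives
$$
|\lambda_l*Ef|\lesssim\sum_{d\in\mathbb Z}\sum_{j\in\mathbb Z}2^{-(2L-N)|d|}\,|a_j|\beta_j^{2L+N}\,f^*_{l+d}\circ\rho_j.
$$
By subadditivity of $\|\cdot\|^r$ and Lemmas 3 and 4,
$$
\big\|(\lambda_l*Ef)_{l\ge0}\big\|^r\lesssim\Big(\sum_d2^{-(2L-N-K)r|d|}\Big)\Big(\sum_j\big(|a_j|\beta_j^{2L+N+K}\big)^r\Big)\,\big\|(f_k)\big\|^r.
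$$
The first sum is geometric, and the second is finite by (8). Thus
$$
\|E(f|_H)\|_{\mathscr A^{s\tau}_{pq}(\mathbb R^n)}\le C\|f\|_{\mathscr A^{s\tau}_{pq}(\mathbb R^n)}.
$$
Taking the infimum over all $f$ with a given restriction to $H$ proves (iv), and with it (iii). This completes the proof of the Theorem. ∎

## 7. Condition (3) is sharp

This section is not needed for the Theorem. Terms of (1) with equal $b_j$ can be merged, so it is natural to take the $b_j$ distinct.

**Proposition.** *Suppose that (2) holds and the $b_j$ are distinct. If $E:L^p(H)\to L^p(\mathbb R^n)$ is bounded for every $0<p<1$, then (3) holds. Moreover, there are coefficients satisfying (2) for which $E$ is unbounded on $L^p$ for every $0<p<1$.*

*Proof.* Take a nonzero $\phi\in C_c^\infty(\mathbb R^{n-1}\times(-1,1))$. For $0<\varepsilon<1$ put $h_\varepsilon(x)=\phi(x',(x_n-1)/\varepsilon)$, so that $\|h_\varepsilon\|_p^p=\varepsilon\|\phi\|_p^p$. Since the $b_j$ are distinct and $\sum|a_j|<\infty$, dominated convergence gives
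$$
Eh_\varepsilon\big(x',-(1+\varepsilon t)/b_i\big)\longrightarrow a_i\,\phi(x',t)\qquad(\varepsilon\to0,\ |t|<1).
$$
Any finite number of the slabs $\{|b_ix_n+1|<\varepsilon\}$ are disjoint for small $\varepsilon$. Fatou's lemma on these slabs therefore gives
$$
\sum_i|a_i|^p\,b_i^{-1}\le\|E\|_{L^p\to L^p}^p.\tag{15}
$$
By (2), the sequence $|a_i|^pb_i$ is bounded. So boundedness on $L^p$ forces $\sum|a_i|^{2p}<\infty$, which proves the first claim.

For the second, let $\theta_j=(-1)^j2^{j-j^2}$. By (7), $\sum_j\theta_j4^{jm}=0$ for all $m\in\mathbb Z$. Add to the pairs $(a_j,b_j)$ in (4) the pairs
$$
\Big(\frac{\theta_j}{i\log^2i},\ \Big(1+\frac1i\Big)4^j\Big),\qquad i\ge2,\ j\in\mathbb Z,
$$
and relabel the whole family by $\mathbb Z$. The second coordinates are distinct, and (2) still holds. The added pairs with $j=0$ make the left side of (15) infinite for every $p<1$. ∎
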